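# Normalizability of focusing Gibbs measures at the critical mass in every dimension, and a second integrability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Gibbs measures of focusing mass-critical nonlinear Schrödinger equations when the mass cutoff equals the mass of the ground state. Oh, Sosoe, and Tolomeo (2022) proved normalizability at this mass for the quintic equation on the circle. We prove it for the dispersion $(-\Delta)^s$ on $\mathbb T^d$, for all $d\ge1$ and $s>\frac d2$, which is the case left open by Liang and Wang. We also prove it for radial fields in superharmonic traps and on balls of any dimension. The proof uses neither uniqueness nor non-degeneracy of ground states.

On the torus, we then determine which lower order focusing terms $\frac\beta q\int|u|^q$ can be added at the critical mass. The borderline power is $q=4$ for all $d$ and $s$, and we identify the critical coupling. For the cubic-quintic equation on the circle, the measure at the critical mass is normalizable if and only if $\beta<\frac43$.

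## 1. Introduction

### 1.1. Mass-critical Gibbs measures

Let $D=\sqrt{-\Delta}$, and fix throughout the mass-critical exponent
$$p=2+\frac{4s}{d}.$$
The focusing nonlinear Schrödinger equation (NLS) $i\partial_tu-D^{2s}u+|u|^{p-2}u=0$ has a Hamiltonian that is unbounded below. Following Lebowitz, Rose, and Speer [LRS], one therefore defines its Gibbs measure with a mass cutoff. The measure exists precisely when the partition function
$$Z_K=\mathbf E_\mu\Big[e^{\frac1p\|u\|_p^p}\,\mathbf 1_{\{\|u\|_2\le K\}}\Big] \tag{1.1}$$
is finite, where $\mu$ is the Gaussian measure of the linear problem. The critical cutoff $K_*$ is the largest number for which the Gagliardo-Nirenberg-Sobolev (GNS) inequality
$$\frac1p\|u\|_p^p\le\frac12\Big(\frac{\|u\|_2}{K_*}\Big)^{p-2}\|D^su\|_2^2,\qquad u\in H^s(\mathbb R^d), \tag{1.2}$$
holds. It is the $L^2$-norm of a ground state.

On the circle with $s=1$, divergence for $K>K_*$ was shown in [LRS], and Bourgain [B] proved finiteness for small $K$. Oh, Sosoe, and Tolomeo [OST] proved finiteness for $K<K_*$ and, as their main result, for $K=K_*$. Xian [X] obtained the endpoint result for radial fields on the disc. More recently, Zhang, Zhao, and Zong [ZZZ] refined the analysis on the circle. Among other things, they found the logarithmic tail asymptotics of $\|u\|_6^6$ at the critical mass.

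In other settings the threshold has been located, but the endpoint has not been decided. Liang and Wang [LW] proved that $Z_K<\infty$ for $K<K_*$ and $Z_K=\infty$ for $K>K_*$ on $\mathbb T^d$, for all $s>\frac d2$. They left $K=K_*$ open [LW, Remark 1.4]. The corresponding theorem of Dinh, Rougerie, Tolomeo, and Wang for superharmonic traps [DRTW, Theorem 1.4] also omits the endpoint.

The endpoint argument of [OST] uses coordinates around the soliton manifold and the spectrum of the linearized operator. It thus needs uniqueness and non-degeneracy of the ground state, which are not known for general $s$.

### 1.2. Normalizability at the critical mass

Let $\mathcal H$ be an infinite-dimensional closed real subspace of $L^2(\mathcal M;\mathbb C)$. We assume one of the following:

* **(a)** $\mathcal M=\mathbb T^d=(\mathbb R/\mathbb Z)^d$ or $\mathcal M=\mathbb R^d$, with $d\ge1$ and $s>\frac d2$;
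* **(b)** $\mathcal M=\mathbb R^d$, with $d\ge2$ and $s>\frac12$, and $\mathcal H$ consists of radial functions.

Let $A$ be a self-adjoint operator on $\mathcal H$ with an orthonormal eigenbasis $\{e_n\}_{n\geq1}$, eigenvalues $a_n>0$, and form domain contained in $H^s(\mathcal M)$. Assume that, for some $r_0>0$,
$$\langle Au,u\rangle\ge\|D^su\|_2^2,\qquad \sum_n a_n^{-1}<\infty,\qquad a_n\lesssim n^{r_0}. \tag{1.3}$$
Let $\mu$ be the law of $\sum_n g_na_n^{-1/2}e_n$, where the $g_n$ are independent real $\mathcal N(0,1)$ variables. This normalization corresponds to the formal density $e^{-\frac12\langle Au,u\rangle}du$.

**Theorem 1.1.** *Assume* (a) *or* (b), *together with* (1.3). *Then $Z_{K_*}<\infty$.*

The theorem covers the following real or complex fields.

1. On $\mathbb T^d$ with $s>\frac d2$, one may take $A=D^{2s}$ on mean-zero functions, $A=1+D^{2s}$, or $A=(1-\Delta)^s$. With [LW], this shows that $Z_K<\infty$ if and only if $K\le K_*$. The case $d=s=1$ is [OST, Theorem 1.4].
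2. One may take $A=-\Delta+|x|^\alpha$ with $\alpha>2$, on $\mathbb R$ or on radial functions on $\mathbb R^d$. The trace condition is proved in [DRTW], and $a_n\lesssim n^2$ follows from the min-max principle. This settles the endpoint in [DRTW, Theorem 1.4].
3. One may take the radial Dirichlet Laplacian on the unit ball of $\mathbb R^d$, extending functions by zero. The case $d=2$ is the theorem of [X].

### 1.3. A second threshold

We next measure how much room there is in Theorem 1.1. In this subsection,
$$s>\tfrac d2,\qquad \mathcal H=L^2(\mathbb T^d;\mathbb F),\qquad A=1+D^{2s}, \tag{1.4}$$
where $\mathbb F=\mathbb R$ or $\mathbb C$. Set $\nu=\dim_{\mathbb R}\mathbb F$, and note that $p>4$. Write $\|u\|_{H^s}^2=\|D^su\|_2^2+\|u\|_2^2$, and define
$$V=\frac{p}{p-2}K_*^2,\qquad \mathcal G=\big\{Q\in H^s(\mathbb R^d;\mathbb F):\ \|Q\|_{H^s}^2=\|Q\|_p^p=V\big\}.$$
By Lemma 3.1 below, $\mathcal G$ is the set of ground states of $(1+D^{2s})Q=|Q|^{p-2}Q$, and it is compact modulo translations. With $\omega_d$ the volume of the unit ball, put
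$$h=\frac{\nu\,\pi\,\omega_d}{2(2\pi)^d\sin\frac{\pi d}{2s}},\qquad m_4=\max_{Q\in\mathcal G}\|Q\|_4^4,\qquad \beta_*=\frac{4h}{m_4}.$$
For $2<q<p$ and $\beta>0$, consider the partition function with combined nonlinearities:
$$Z_{K,q,\beta}=\mathbf E_\mu\Big[e^{\frac1p\|u\|_p^p+\frac\beta q\|u\|_q^q}\,\mathbf 1_{\{\|u\|_2\le K\}}\Big].$$

**Theorem 1.2.** *Assume* (1.4), *and let $2<q<p$ and $\beta>0$.*

(i) (non-critical mass) *$Z_{K,q,\beta}$ is finite for $K<K_*$ and infinite for $K>K_*$.*

(ii) (critical mass) *$Z_{K_*,q,\beta}$ is finite for $q<4$ and infinite for $q>4$.*

(iii) (critical mass and quartic term) *$Z_{K_*,4,\beta}$ is finite for $\beta<\beta_*$ and infinite for $\beta>\beta_*$. If $s\ge d$, it is also infinite for $\beta=\beta_*$.*

For $s\ge d$ the classification is complete, and the second threshold, unlike the first, lies on the non-normalizable side. We do not decide the single case $\beta=\beta_*$ when $\frac d2<s<d$.

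When $d=s=1$, the set $\mathcal G$ consists of the translates and phase rotations of $Q(x)=3^{1/4}\operatorname{sech}^{1/2}(2x)$; see [OST, Section 3]. Hence $K_*^2=\frac{\sqrt3\pi}2$, $m_4=3$, and $h=\frac\nu2$. This gives the following strengthening of [OST, Theorem 1.4] for the Ornstein-Uhlenbeck loop.

**Corollary 1.3.** *Let $\mu$ be the Gaussian measure on complex functions on $\mathbb T$ with formal density $e^{-\frac12\|u\|_{H^1}^2}du$, and let $\beta>0$. Then*
$$\mathbf E_\mu\Big[e^{\frac16\int|u|^6+\frac\beta4\int|u|^4}\mathbf 1_{\{\|u\|_2\le K\}}\Big]<\infty$$
*if and only if either $K<K_*$, or $K=K_*$ and $\beta<\frac43$. For real functions, the same holds with $\frac23$ in place of $\frac43$.*

The same estimates give the tail of the potential energy.

**Theorem 1.4.** *Assume* (1.4), *and let $\rho$ be the Gibbs measure with partition function $Z_{K_*}$. Then*
$$\lim_{R\to\infty}\,(R/V)^{-\frac d{2s}}\log\rho\big(\|u\|_p^p>R\big)=-h.$$

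For $d=s=1$ and $\nu=2$, this was first proved in [ZZZ, Theorem 1.9], with the same constant.

The argument has four steps.

1. On the event $\|u\|_p^p\approx V\kappa$, we replace $A$ by $A+\kappa$. This change of measure produces a small factor $e^{-\Phi(\kappa)}$, where $\Phi(\kappa)=\frac12\log\det(1+\kappa A^{-1})$.
2. Under the new measure, we compare $\|u\|_p^2$ with a chi-square variable. A sharp Sobolev inequality makes the exponential rate cancel the Gibbs weight up to a bounded factor.
3. The chi-square variable has only $O(\Phi(\kappa)^{2/p})$ degrees of freedom. Since $p>2$, the factor from Step 1 dominates, and Theorem 1.1 follows.
4. On $\mathbb T^d$, we have $\Phi(\kappa)\approx hL^d$ for $\kappa=L^{2s}$, while a soliton of width $L^{-1}$ has $\|u\|_q^q\approx L^{d(q-2)/2}\|Q\|_q^q$. Comparing the two leads to Theorem 1.2.

**Remark 1.5.** Several ingredients come from earlier work. Lemma 2.1 is an elementary use of the 2-smoothness of $L^p$, in the spirit of Pinelis [P]. Lemma 3.1 is the classical compactness argument of Lions [L] and Brezis and Lieb [BL], and Lemma 3.2 is a standard decay argument. As in [DRTW], we estimate the diagonal of the Green function rather than individual eigenfunctions. Our lower bounds refine the shift by a soliton used in [LRS]. The use of the soliton amplitude to resolve the mass constraint also appears in [ZZZ].

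### 1.4. Notations

We write $\|\cdot\|_r$ for the $L^r$-norm on the domain at hand, $p'=\frac p{p-1}$, and $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. Implicit constants never depend on the large parameters $R$, $\kappa$, $L$. We often use the identity
$$\frac V2-\frac{K_*^2}2=\frac Vp. \tag{1.5}$$
Let $\mathbb T_L^d=(\mathbb R/L\mathbb Z)^d$ and $I_L=[-\frac L2,\frac L2)^d$, with $I_\infty=\mathbb R^d$. We always take $\kappa=L^{2s}$. Functions $u$ on $\mathbb T^d$ correspond to functions $w$ on $\mathbb T^d_L$ through $u(x)=L^{d/2}w(Lx)$, so that
$$\|u\|_2=\|w\|_2,\quad \|D^su\|_2^2=\kappa\|D^sw\|_2^2,\quad \|u\|_p^p=\kappa\|w\|_p^p,\quad \|u\|_q^q=L^{\frac{d(q-2)}2}\|w\|_q^q. \tag{1.6}$$

Sections 2 and 3 contain the probabilistic and analytic tools. Theorem 1.1 is proved in Section 4. The upper and lower bounds in Theorems 1.2 and 1.4 are proved in Sections 5 and 6, respectively.

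## 2. A Gaussian tail bound

**Lemma 2.1.** *Let $\varphi_n\in L^p(\mathcal M;\mathbb C)$ be linearly independent over $\mathbb R$, with $v=\sum_n|\varphi_n|^2\in L^{p/2}$. Suppose that $\|\sum c_n\varphi_n\|_p\le\varsigma\|c\|_{\ell^2}$ for all finitely supported real sequences $c$. Set*
$$Y=\sum_ng_n\varphi_n,\qquad \Lambda=(p-1)\varsigma^{-2}\|v\|_{p/2}.$$
*Then, for $t\ge1$,*
$$\mathbf P\big(\|Y\|_p^2\ge\varsigma^2t\big)\le2\,t^{\Lambda/2}e^{-t/2}.$$

*Proof.* Let $F=\varsigma^{-2}\|Y\|_p^2$. We show that
$$\mathbf E\,e^{\theta F/2}\le(1-\theta)^{-\Lambda/2},\qquad0\le\theta<1. \tag{2.1}$$
The lemma then follows from Markov's inequality with $\theta=1-1/t$.

For finite $J$, we have $\mathbf E\|\sum_{n\in J}g_n\varphi_n\|_p^p\lesssim\int(\sum_{n\in J}|\varphi_n|^2)^{p/2}$. Hence the series for $Y$ converges in $L^p$ in $p$-th mean. By Fatou's lemma, it is enough to prove (2.1) for finite sums.

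View $F$ as a function of $g\in\mathbb R^N$. It is homogeneous of degree two and $C^2$ away from the origin, so its gradient is Lipschitz. Since $\sqrt F$ is $1$-Lipschitz, $|\nabla F|^2\le4F$. The Hessian of $z\mapsto|z|^p$ on $\mathbb R^2$ is at most $p(p-1)|z|^{p-2}$. By concavity of $x\mapsto x^{2/p}$ and Hölder's inequality,
$$\Delta_gF\le\frac{2}{p\varsigma^2}\|Y\|_p^{2-p}\,\Delta_g\|Y\|_p^p\le\frac{2(p-1)}{\varsigma^2}\|Y\|_p^{2-p}\int|Y|^{p-2}v\le2\Lambda .$$
For integers $k\ge1$, Euler's identity and Gaussian integration by parts give
$$2k\,\mathbf EF^k=\mathbf E[g\cdot\nabla F^k]=\mathbf E[\Delta F^k]\le\big(2k\Lambda+4k(k-1)\big)\mathbf EF^{k-1}.$$
Thus $\mathbf EF^k\le\Lambda(\Lambda+2)\cdots(\Lambda+2k-2)$. Summing the exponential series yields (2.1). ∎

## 3. Sharp Sobolev inequalities

### 3.1. On the Euclidean space

Write $T=\|D^su\|_2^2$ and $M=\|u\|_2^2$. For any $\kappa>0$, (1.2) and the weighted arithmetic-geometric mean inequality give
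$$\|u\|_p^2\le(V\kappa)^{\frac2p-1}\Big(\frac{pT}2\Big)^{\frac2p}\Big(\frac{V\kappa M}{K_*^2}\Big)^{1-\frac2p}\le(V\kappa)^{\frac2p-1}\big(\|D^su\|_2^2+\kappa\|u\|_2^2\big). \tag{3.1}$$
A dilation of $u$ makes the second step an equality without changing the ratio of the two sides of (1.2). Hence
$$\sigma^2=V^{\frac2p-1}$$
is the best constant in $\|u\|_p^2\le\sigma^2\|u\|_{H^s}^2$ on $\mathbb R^d$. It is the same for real and complex functions, because $\|u\|_p^2\le\|\operatorname{Re}u\|_p^2+\|\operatorname{Im}u\|_p^2$.

For the rest of this section, $s>\frac d2$ and functions are $\mathbb F$-valued. By Cauchy-Schwarz on the Fourier side, $H^s$ embeds into a space of bounded Hölder continuous functions. This holds on $\mathbb R^d$, and on $\mathbb T_L^d$ uniformly in $L\ge1$.

**Lemma 3.1.** *Let $z_j\in H^s(\mathbb R^d)$ satisfy $\limsup\|z_j\|_{H^s}^2\le V\le\liminf\|z_j\|_p^p$. Then, after translations, a subsequence converges in $H^s$ to an element of $\mathcal G$. In particular, $\mathcal G$ is non-empty and compact modulo translations. Every $Q\in\mathcal G$ satisfies*
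$$(1+D^{2s})Q=|Q|^{p-2}Q,\qquad\|Q\|_2=K_*.$$

*Proof.* By (3.1), both $\|z_j\|_{H^s}^2$ and $\|z_j\|_p^p$ tend to $V$. Since $\|z_j\|_p^p\le\|z_j\|_\infty^{p-2}\|z_j\|_2^2$, we may translate so that $|z_j(0)|\gtrsim1$. A subsequence then converges weakly in $H^s$, and hence pointwise, to some $Q\ne0$.

Put $\theta=\|Q\|_{H^s}^2/V\in(0,1]$, so that $\|z_j-Q\|_{H^s}^2\to(1-\theta)V$. The Brezis-Lieb lemma [BL] gives $\|z_j\|_p^p=\|Q\|_p^p+\|z_j-Q\|_p^p+o(1)$. By (3.1),
$$V\le V\big(\theta^{p/2}+(1-\theta)^{p/2}\big).$$
This forces $\theta=1$, so the convergence is strong.

The equation for $Q\in\mathcal G$ is the Euler-Lagrange equation. Equality in both steps of (3.1) with $\kappa=1$ gives $\frac{pT}2=\frac{VM}{K_*^2}$ and then $V=V(M/K_*^2)^{p/2}$. Thus $M=K_*^2$. ∎

Let $G$ be the convolution kernel of $(1+D^{2s})^{-1}$ on $\mathbb R^d$, and let $W(x)=(1+|x|)^{-d-2s}$. Note that $W*W\lesssim W$.

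**Lemma 3.2.** (i) *The kernel $G$ is continuous, and $|G|\lesssim W$.*

(ii) *There is $\varepsilon_0>0$ with the following property. Let $1\le L\le\infty$, and let $w=G*(|w|^{p-2}w)$ on $\mathbb R^d$, with $w$ being $L\mathbb Z^d$-periodic if $L<\infty$. Suppose that $|w|\le b$ everywhere, and that $|w(x)|\le\varepsilon_0$ for $x\in I_L$ with $|x|\ge r$. Then $|w|\le C(b,r)W$ on $I_L$.*

*In particular, $|Q|\lesssim W$ for each $Q\in\mathcal G$.*

*Proof.* (i) The symbol $\widehat G=(1+|\xi|^{2s})^{-1}$ is integrable, so $G$ is bounded and continuous. Take $\chi\in C_c^\infty$ equal to $1$ near the origin. Then $|\partial^\alpha(\widehat G-\chi)|\lesssim_\alpha|\xi|^{2s-|\alpha|}$. The dyadic piece of $\widehat G-\chi$ at $|\xi|\sim2^j$ therefore has inverse Fourier transform $O_N\big(2^{j(d+2s)}(1+2^j|x|)^{-N}\big)$. Summing over $j\in\mathbb Z$ with $N>d+2s$ gives $O(|x|^{-d-2s})$.

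(ii) Let $W_L$ be the periodization of $W$, with $W_\infty=W$. By (i), there is $C_1\ge\|G\|_1$ such that $|G|*W_L\le C_1W_L$ for all $L$. Define $\varepsilon_0$ by $C_1\varepsilon_0^{p-2}=\frac12$. The hypotheses give $|w|^{p-1}\le C_2W_L+\varepsilon_0^{p-2}|w|$ with $C_2=C_2(b,r)$. Hence
$$|w|\le C_1C_2W_L+\varepsilon_0^{p-2}|G|*|w|.$$
Iterating $k$ times yields $|w|\le2C_1C_2W_L+2^{-k}b$. Let $k\to\infty$, and use that $W_L\lesssim W$ on $I_L$. ∎

### 3.2. On large tori

Let $\sigma_L$ be the best constant in $\|w\|_p\le\sigma_L\|w\|_{H^s}$ on $\mathbb T^d_L$.

**Lemma 3.3.** (i) *We have $\limsup_{L\to\infty}\sigma_L\le\sigma$.*

(ii) *Let $L_j\to\infty$, and let $w_j\in H^s(\mathbb T^d_{L_j})$ satisfy $\limsup\|w_j\|_{H^s}^2\le V\le\liminf\|w_j\|_p^p$. After passing to a subsequence and translating, there are $Q\in\mathcal G$ and translates $\mathcal C_j$ of $I_{L_j}$ such that $w_j\mathbf 1_{\mathcal C_j}\to Q$ in $L^p(\mathbb R^d)$.*

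*Proof.* Write $B(f)=\|f\|_{H^{-s}(\mathbb R^d)}^2$ and $B_L(f)=\|f\|^2_{H^{-s}(\mathbb T_L^d)}$. By duality, $\sigma^2$ and $\sigma_L^2$ are the suprema of these forms over the unit balls of $L^{p'}$. For periodic $f$, Fubini's theorem gives
$$B_L(f)=\int_{\mathbb R^d}G(z)\langle f,f(\cdot+z)\rangle_{L^2(\mathbb T_L^d)}\,dz,$$
$$L^{-d}\int_{I_L}B(f\mathbf 1_{y+I_L})\,dy=\int_{\mathbb R^d}G(z)\chi_L(z)\langle f,f(\cdot+z)\rangle_{L^2(\mathbb T_L^d)}\,dz,$$
where $\chi_L(z)=\prod_i(1-|z_i|/L)_+$.

The periodization of $|G|(1-\chi_L)$ is uniformly bounded by Lemma 3.2, and its $L^1$-norm tends to zero. Hence its $L^{p/2}$-norm tends to zero. By Young's inequality, for each $f$ there is a translate $\mathcal C$ of $I_L$ with
$$B_L(f)\le B(f\mathbf 1_{\mathcal C})+o(1)\|f\|_{p'}^2, \tag{3.2}$$
where $o(1)$ is uniform in $f$. This proves (i).

In (ii), it follows from (i) that $\|w_j\|_{H^s}^2$ and $\|w_j\|_p^p$ both tend to $V$. Let $f_j=|w_j|^{p-2}w_j$. Then
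$$\|f_j\|_{p'}^{p'}\to V,\qquad B_{L_j}(f_j)\ge\frac{\langle f_j,w_j\rangle^2}{\|w_j\|_{H^s}^2}\to V.$$
Choose $\mathcal C_j$ by (3.2), and set $\tilde f_j=f_j\mathbf 1_{\mathcal C_j}$. Since $B(\tilde f_j)\le\sigma^2\|\tilde f_j\|_{p'}^2\to V$, we obtain $B(\tilde f_j)\to V$.

The functions $z_j=G*\tilde f_j$ satisfy $\|z_j\|_{H^s}^2=\langle\tilde f_j,z_j\rangle\to V$. Hölder's inequality then gives $\liminf\|z_j\|_p^p\ge V$. By Lemma 3.1, we may assume that $z_j\to Q\in\mathcal G$ in $H^s$. Thus
$$\langle\tilde f_j,Q\rangle\to V=\lim\|\tilde f_j\|_{p'}\|Q\|_p.$$
Uniform convexity of $L^{p'}$ implies $\tilde f_j\to|Q|^{p-2}Q$ in $L^{p'}$. The map $f\mapsto|f|^{p'-2}f$ is continuous from $L^{p'}$ to $L^p$, and (ii) follows. ∎

Part (i) is comparable to the almost sharp GNS inequality of [LW, Proposition 2.3]. At the critical mass we need a rate.

**Proposition 3.4.** *For large $L$, we have $\sigma_L^2\le\sigma^2+CL^{-d-2s}$. Consequently, for large $\kappa$ and all $u\in H^s(\mathbb T^d)$,*
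$$\|u\|_p^2\le\Big(1+\frac C\kappa\Big)(V\kappa)^{\frac2p-1}\big(\|D^su\|_2^2+\kappa\|u\|_2^2\big). \tag{3.3}$$

*Proof.* Suppose instead that $L_j^{d+2s}(\sigma_{L_j}^2-\sigma^2)\to+\infty$ for some $L_j\to\infty$. Then $\sigma_{L_j}\to\sigma$ by Lemma 3.3 (i).

The embedding $H^s\subset L^p$ is compact on a torus, so $\sigma_{L_j}$ has an optimizer $w_j$. Multiplying by a constant, we may assume that $(1+D^{2s})w_j=|w_j|^{p-2}w_j$. Then
$$\|w_j\|_{H^s}^2=\|w_j\|_p^p=\sigma_{L_j}^{-2p/(p-2)}\to V.$$

Apply Lemma 3.3 (ii). A point of $I_{L_j}$ with $|x|\ge r$ has a representative in $\mathcal C_j$ of norm at least $r$. Therefore
$$\limsup_{j\to\infty}\int_{I_{L_j}\cap\{|x|\ge r\}}|w_j|^p\le\int_{|x|\ge r}|Q|^p.$$
The $w_j$ are uniformly bounded and uniformly Hölder continuous. It follows that, for some fixed $r$ and all large $j$, we have $|w_j|\le\varepsilon_0$ on $I_{L_j}\cap\{|x|\ge r\}$. By Lemma 3.2, $|w_j|\lesssim W$ on $I_{L_j}$, uniformly in $j$.

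Let $f_j=|w_j|^{p-2}w_j$, so that also $|f_j|\lesssim W$ on $I_{L_j}$. We have $B_{L_j}(f_j)=\|w_j\|_p^p=\sigma_{L_j}^2\|f_j\|_{p'}^2$. The kernel of $B_{L}$ is $\sum_kG(x-y+Lk)$. Separating the term $k=0$ gives
$$\sigma_{L_j}^2\|f_j\|_{p'}^2\le B(f_j\mathbf 1_{I_{L_j}})+C\sum_{k\ne0}(W*W*W)(L_jk)\le\sigma^2\|f_j\|_{p'}^2+CL_j^{-d-2s}.$$
Since $\|f_j\|_{p'}\sim1$, this is a contradiction. Finally, (3.3) follows by the scaling (1.6). ∎

## 4. Integrability at the critical mass

We work under the hypotheses of Theorem 1.1. For $\kappa\ge0$, let $\varphi_n=(a_n+\kappa)^{-1/2}e_n$, and let $\mu_\kappa$ be the law of $\sum g_n\varphi_n$. A mode-by-mode computation gives
$$d\mu=e^{-\Phi(\kappa)+\frac\kappa2\|u\|_2^2}\,d\mu_\kappa,\qquad\Phi(\kappa)=\frac12\sum_n\log\Big(1+\frac\kappa{a_n}\Big). \tag{4.1}$$
By (1.3), $\Phi$ is finite, and for large $\kappa$,
$$\Phi(\kappa)\gtrsim\#\{n:a_n\le\kappa\}\gtrsim\kappa^{1/r_0}. \tag{4.2}$$

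### 4.1. The number of degrees of freedom

**Lemma 4.1.** *For $\kappa\ge1$, the function $v_\kappa=\sum_n|\varphi_n|^2$ satisfies*
$$\|v_\kappa\|_{p/2}\lesssim\kappa^{\frac2p-1}\Phi(\kappa)^{\frac2p}.$$

*Proof.* We claim that there is $\tau\in[0,\frac{2d}p)$ such that, for $u\in\mathcal H\cap H^s$,
$$|u(x)|^2\lesssim\frac{L^d}\kappa\,(L|x|)^{-\tau}\big(\|D^su\|_2^2+\kappa\|u\|_2^2\big). \tag{4.3}$$
In case (a), this holds with $\tau=0$ by Cauchy-Schwarz on the Fourier side.

In case (b), scaling reduces the claim to $\kappa=1$. Since $\hat u$ is radial, we may replace $e^{ix\cdot\xi}$ in the inversion formula by its spherical average, which is $O\big((1+|x||\xi|)^{-(d-1)/2}\big)$. For $0\le\tau\le d-1$, Cauchy-Schwarz gives
$$|u(x)|^2\lesssim\|u\|_{H^s}^2\,|x|^{-\tau}\int_0^\infty\frac{\varrho^{d-1-\tau}}{1+\varrho^{2s}}\,d\varrho .$$
The integral is finite if $\tau>d-2s$. We have $d-2s<d-1$ and $d-2s<\frac{d^2}{d+2s}=\frac{2d}p$, so a suitable $\tau$ exists.

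Fix $x$, and apply (4.3) to finite sums $u=\sum c_n\varphi_n$, first with $c_n=\operatorname{Re}\varphi_n(x)$ and then with $c_n=\operatorname{Im}\varphi_n(x)$. By (1.3), the last factor in (4.3) is at most $\sum c_n^2$. We obtain
$$v_\kappa(x)\lesssim\kappa^{-1}L^d(L|x|)^{-\tau}.$$
Also, since $\frac y{1+y}\le\log(1+y)$,
$$\int v_\kappa=\sum_n\frac1{a_n+\kappa}\le\frac{2\Phi(\kappa)}\kappa.$$
Split the integral of $v_\kappa^{p/2}$ at $|x|=L^{-1}$. Using $\frac{\tau p}2<d$ and $L^{d(p/2-1)}=\kappa$, we get
$$\int v_\kappa^{p/2}\lesssim\Big(\frac{L^d}\kappa\Big)^{\frac p2}L^{-d}+\Big(\frac{L^d}\kappa\Big)^{\frac p2-1}\frac{\Phi(\kappa)}\kappa=\kappa^{1-\frac p2}\big(1+\Phi(\kappa)\big).$$
This suffices, since $\Phi(\kappa)\ge\Phi(1)>0$. ∎

In particular, $u\in L^p$ almost surely under $\mu_\kappa$, and hence under $\mu$.

### 4.2. Proof of Theorem 1.1

For $K\le K_*$, define the slices
$$S_R=\big\{u:\ R\le\|u\|_p^p<R+1,\ \|u\|_2\le K\big\}.$$

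**Proposition 4.2.** *For large $R$ and $\kappa=R/V$,*
$$\int_{S_R}e^{\frac1p\|u\|_p^p}d\mu\le\exp\Big(-\frac\kappa2(K_*^2-K^2)-\Phi(\kappa)+C\,\Phi(\kappa)^{\frac2p}\log\kappa\Big). \tag{4.4}$$

*Proof.* By (1.3), together with (3.1) on $\mathbb R^d$ or (3.3) on $\mathbb T^d$, Lemma 2.1 applies to $\mu_\kappa$ with
$$\varsigma^2=(1+C/\kappa)R^{\frac2p-1}.$$
Lemma 4.1 gives $\Lambda\lesssim\Phi(\kappa)^{2/p}$. Taking $t=R^{2/p}/\varsigma^2=R-O(1)$, we obtain
$$\mu_\kappa\big(\|u\|_p^p\ge R\big)\le\exp\Big(-\frac R2+C\,\Phi(\kappa)^{\frac2p}\log\kappa\Big).$$
By (4.1), the left-hand side of (4.4) is at most
$$\exp\Big(\frac{R+1}p+\frac{\kappa K^2}2-\Phi(\kappa)\Big)\,\mu_\kappa\big(\|u\|_p^p\ge R\big).$$
It remains to note that $\frac Rp+\frac{\kappa K_*^2}2-\frac R2=0$ by (1.5). ∎

Since $p>2$, (4.2) gives $\Phi(\kappa)^{2/p}\log\kappa=o(\Phi(\kappa))$. Taking $K=K_*$ and summing over $R\in\mathbb N$, we conclude that
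$$Z_{K_*}\le C+\sum_{R\ge R_0}e^{-\frac12\Phi(R/V)}\le C+\sum_{R\ge R_0}e^{-cR^{1/r_0}}<\infty .$$
This proves Theorem 1.1. ∎

## 5. Integrability below the second threshold

From now on we assume (1.4), and write $U(u)=\frac1p\|u\|_p^p+\frac\beta q\|u\|_q^q$.

### 5.1. The determinant on the torus

**Lemma 5.1.** *We have $\Phi(\kappa)=h\kappa^{\frac d{2s}}+O(1)$.*

*Proof.* Let $t=1+\kappa$. By Poisson summation and Lemma 3.2 (i),
$$\Phi'(\kappa)=\frac\nu2\sum_{n\in\mathbb Z^d}\frac1{|2\pi n|^{2s}+t}=\frac\nu2\,t^{\frac d{2s}-1}\sum_{k\in\mathbb Z^d}G(t^{\frac1{2s}}k)=\frac\nu2G(0)\,t^{\frac d{2s}-1}+O(t^{-2}).$$
Moreover,
$$G(0)=\frac{d\,\omega_d}{(2\pi)^d}\int_0^\infty\frac{\varrho^{d-1}d\varrho}{1+\varrho^{2s}}=\frac{d\,\omega_d}{(2\pi)^d}\cdot\frac{\pi}{2s\sin\frac{\pi d}{2s}},$$
so $h=\nu sG(0)/d$. Integrate in $\kappa$ and use $\frac d{2s}<1$. ∎

With $R=V\kappa=VL^{2s}$, Proposition 4.2 becomes
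$$\int_{S_R}e^{\frac1p\|u\|_p^p}d\mu\le\exp\Big(-\frac{L^{2s}}2(K_*^2-K^2)-(h-o(1))L^d\Big). \tag{5.1}$$
Summing over slices gives the upper bound in Theorem 1.4.

By interpolation between $L^2$ and $L^p$,
$$\|u\|_q^q\lesssim R^{\frac{q-2}{p-2}}\sim L^{\frac{d(q-2)}2}\qquad\text{on }S_R. \tag{5.2}$$
The exponent $\frac{d(q-2)}2$ is less than $2s$ for $q<p$, and less than $d$ for $q<4$. Hence (5.1) and (5.2) prove the finiteness claims in Theorem 1.2 (i) and (ii).

### 5.2. The quartic term

Let $X$ be the centered $\mathbb F$-valued Gaussian field on $\mathbb T^d_L$ with Cameron-Martin norm $\|\cdot\|_{H^s}$, and let $\gamma_L$ be the law of $\kappa^{-1/2}X$. Under the scaling (1.6), $\mu_{\kappa-1}$ corresponds to $\gamma_L$. By (4.1) and Lemma 5.1,
$$d\mu(u)=\exp\Big(-hL^d+O(1)+\frac{\kappa-1}2\|w\|_2^2\Big)\,d\gamma_L(w). \tag{5.3}$$
Since $\mathbf E|X(x)|^2=\nu\sum_kG(Lk)\lesssim1$, we also have
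$$\mathbf E\|X\|_r^r\lesssim_rL^d,\qquad 2\le r<\infty. \tag{5.4}$$

We use Borell's inequality [Bor] in the following form. If $\gamma$ is a centered Gaussian measure on a separable Banach space, $\mathcal B$ is the closed unit ball of its Cameron-Martin space, and $N$ is closed with $\gamma(N)\ge\frac12$, then $\gamma(N+t\mathcal B)\ge1-e^{-t^2/2}$ for $t\ge0$.

**Lemma 5.2.** *For every $\varepsilon>0$, there is $\delta>0$ such that, for large $L$,*
$$\gamma_L\big(\|w\|_p^p\ge V,\ \|w\|_4\ge m_4^{1/4}+2\varepsilon\big)\le e^{-\kappa(V+\delta)/2}.$$

*Proof.* There is $\delta\in(0,\varepsilon)$ such that, for large $L$ and all $z\in H^s(\mathbb T_L^d)$,
$$\|z\|_{H^s}^2\le V+\delta\ \text{ and }\ \|z\|_p\ge V^{1/p}-\delta\quad\Longrightarrow\quad\|z\|_4<m_4^{1/4}+\varepsilon. \tag{5.5}$$
Otherwise, Lemma 3.3 (ii) would give counterexamples $z_j$ with $z_j\mathbf 1_{\mathcal C_j}\to Q\in\mathcal G$ in $L^p$. These functions are bounded in $L^2$, and $2<4<p$, so they would converge in $L^4$. This contradicts $\|Q\|_4^4\le m_4$.

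Let $N=\{y\in L^p(\mathbb T^d_L):\|y\|_p\le\delta,\ \|y\|_4\le\delta\}$. By (5.4) and $L^d/\kappa\to0$, we have $\gamma_L(N)\ge\frac12$ for large $L$. By Borell's inequality, outside an event of probability at most $e^{-\kappa(V+\delta)/2}$ we can write $w=y+z$ with $y\in N$ and $\|z\|_{H^s}^2\le V+\delta$. If such a $w$ has $\|w\|_p^p\ge V$, then (5.5) gives $\|w\|_4<m_4^{1/4}+2\varepsilon$. ∎

Now let $K=K_*$, $q=4$, and $\beta<\beta_*$. Choose $\varepsilon>0$ such that
$$h':=\frac\beta4\big(m_4^{1/4}+2\varepsilon\big)^4<h.$$
By (5.1), the part of $S_R$ where $\|w\|_4<m_4^{1/4}+2\varepsilon$ contributes at most $e^{-(h-h'-o(1))L^d}$ to $\int_{S_R}e^Ud\mu$. By (5.2), (5.3), Lemma 5.2, and (1.5), the rest of $S_R$ contributes at most
$$\exp\Big(\frac{V\kappa}p+CL^d+\frac{\kappa K_*^2}2-\frac{\kappa(V+\delta)}2\Big)=\exp\Big(-\frac\delta2L^{2s}+CL^d\Big).$$
Both bounds are summable over $R\in\mathbb N$. This proves the finiteness claim in Theorem 1.2 (iii).

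## 6. Non-integrability at and above the second threshold

In this section we also allow $\beta=0$.

### 6.1. The periodized ground state

Fix $Q\in\mathcal G$ with $\|Q\|_4^4=m_4$, and define $\phi=\sum_{k\in\mathbb Z^d}Q(\cdot+Lk)$ on $\mathbb T_L^d$. Since $|Q|\lesssim W$, we have $|\phi-Q|\lesssim L^{-d}\kappa^{-1}$ on $I_L$. Periodizing the equation for $Q$ gives
$$(1+D^{2s})\phi=|\phi|^{p-2}\phi+\psi,\qquad\|\psi\|_\infty\lesssim L^{-d}\kappa^{-1}. \tag{6.1}$$
Consequently, for each fixed $r\ge2$,
$$\|\phi\|_r^r=\|Q\|_r^r+O(\kappa^{-1}),\qquad\|\phi\|_{H^s}^2=V+O(\kappa^{-1}). \tag{6.2}$$

Under $\gamma_L$, decompose
$$w=a\phi+\kappa^{-1/2}Y,\qquad\langle Y,(1+D^{2s})\phi\rangle=0 .$$
Here $a$ is a real centered Gaussian variable with variance $(\kappa\|\phi\|_{H^s}^2)^{-1}$. The field $Y$ is independent of $a$, and its covariance is dominated by that of $X$. Thus $\mathbf E\|Y\|_2^2\lesssim L^d$ and $\mathbf E\langle Y,f\rangle^2\le\|f\|_2^2$. For a large constant $C_0$, the event
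$$\Omega=\big\{\|Y\|_2^2\le C_0L^d,\ \ |\langle Y,\phi\rangle|\le C_0,\ \ |\langle Y,|\phi|^{q-2}\phi\rangle|\le C_0\big\}$$
therefore has probability at least $\frac12$. On $\Omega$, (6.1) gives
$$|\langle Y,|\phi|^{p-2}\phi\rangle|=|\langle Y,\psi\rangle|\lesssim\kappa^{-1}.$$

Let $Y\in\Omega$ and $a\in[\frac12,2]$. The convex functionals $\|\cdot\|_p^p$ and $\|\cdot\|_q^q$ lie above their tangent planes at $a\phi$. Hence, by (6.2),
$$\|w\|_p^p\ge a^pV-C\kappa^{-1},\qquad\|w\|_q^q\ge a^q\|Q\|_q^q-C\kappa^{-1/2}. \tag{6.3}$$
Set $\eta=\kappa^{-1/2}+L^d\kappa^{-1}$, which tends to zero. For fixed $Y\in\Omega$, the mass $M(a)=\|w\|_2^2$ satisfies
$$M(a)=a^2K_*^2+O(\eta),\qquad M'(a)=2aK_*^2+O(\eta). \tag{6.4}$$
By (5.3), (6.2), and (6.3), the density of $e^Ud\mu$ with respect to $da\otimes\operatorname{Law}(Y)$ is, on this range, at least
$$c\sqrt\kappa\,\exp\Big(\kappa J(a)-hL^d+\frac\beta qL^{\frac{d(q-2)}2}\big(a^q\|Q\|_q^q-C\eta\big)\Big), \tag{6.5}$$
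where
$$J(a)=\frac{M(a)}2+V\Big(\frac{a^p}p-\frac{a^2}2\Big).$$

### 6.2. The contribution of one soliton

**Proposition 6.1.** *For large $L$, there is an event $E_L$ on which*
$$\|w\|_2\le K_*,\qquad\|w\|_p^p\ge V-C\eta,\qquad\|w-\phi\|_2\le CL^{\frac d2-s}, \tag{6.6}$$
*and such that*
$$\int_{E_L}e^Ud\mu\ge cL^{-s}\exp\Big(-hL^d+\frac\beta qL^{\frac{d(q-2)}2}\big(\|Q\|_q^q-C\eta\big)\Big). \tag{6.7}$$

*Proof.* By (6.4), for each $Y\in\Omega$ there is a unique $a_0=a_0(Y)\in[\frac12,2]$ with $M(a_0)=K_*^2$. It satisfies $a_0=1+O(\eta)$. Define
$$E_L=\big\{Y\in\Omega,\ \ a_0(Y)-\kappa^{-1}\le a\le a_0(Y)\big\}.$$
Then (6.6) follows from (6.3), (6.4), and $\eta\lesssim L^{d/2-s}$.

On $E_L$, we have $M(a)\ge K_*^2-C\kappa^{-1}$. The function $\frac{a^p}p-\frac{a^2}2$ attains its minimum over $a>0$ at $a=1$. Hence $J(a)\ge-C\kappa^{-1}$ by (1.5). Integrating (6.5) over an interval of length $\kappa^{-1}$ in $a$, and over $Y\in\Omega$, gives (6.7). ∎

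### 6.3. Proofs of Theorems 1.2 and 1.4

After Section 5, only the lower bounds remain.

**Case 1: $K>K_*$.** Let $a$ range over a fixed non-degenerate compact interval in $(1,\min(2,K/K_*))$, and let $Y\in\Omega$. For large $L$, (6.4) and (1.5) give
$$M(a)\le K^2,\qquad J(a)=\frac Vp(a^p-a^2)+O(\eta)\ge c>0.$$
By (6.5), $Z_{K,q,\beta}\gtrsim\exp(cL^{2s}-hL^d)$, which tends to infinity with $L$. This completes (i).

**Case 2: $K=K_*$, and either $q>4$, or $q=4$ and $\beta>\beta_*$.** The right-hand side of (6.7) tends to infinity with $L$. Hence $Z_{K_*,q,\beta}=\infty$.

**Case 3: $K=K_*$, $q=4$, $\beta=\beta_*$, and $s\ge d$.** Now $\frac\beta4\|Q\|_4^4=h$ and $L^d\eta=L^{d-s}+L^{2d-2s}\le2$. Thus (6.7) reads
$$\int_{E_L}e^Ud\mu\gtrsim L^{-s}. \tag{6.8}$$
We compensate for the factor $L^{-s}$ by using many disjoint translates of $E_L$.

Let $\Gamma(y)=\langle Q(\cdot-y),Q\rangle_{L^2(\mathbb R^d)}$, so that $|\Gamma|\lesssim W$. We have
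$$2\big(\Gamma(0)-\Gamma(y)\big)=\|Q(\cdot-y)-Q\|_2^2\gtrsim\min(1,|y|^2).$$
For small $y$, this follows from Plancherel's theorem. For other $y$, it follows because the left-hand side is continuous, positive, and tends to $2K_*^2$ at infinity. Hence, for $y\in I_L$,
$$\|\phi(\cdot-y)-\phi\|_{L^2(\mathbb T^d_L)}^2=2\sum_k\big(\Gamma(Lk)-\Gamma(y+Lk)\big)\ge c\min(1,|y|^2)-CL^{-d-2s}.$$

Let $n=\lfloor L^{1+s-d/2}/C_1\rfloor$, where $C_1$ is a large constant. The $n^d$ points of the grid $\frac Ln\mathbb Z^d$ in $\mathbb T^d_L$ are separated by at least $C_1L^{d/2-s}$. By the last bound in (6.6), the corresponding translates of $E_L$ are pairwise disjoint for large $L$.

The measure $e^Ud\mu$ and the mass cutoff are translation invariant. Hence (6.8) gives
$$Z_{K_*,4,\beta_*}\gtrsim n^dL^{-s}\sim L^{d+s(d-1)-\frac{d^2}2}\ge L^{d^2/2},$$
where the last step uses $s\ge d$. Letting $L\to\infty$ completes the proof of Theorem 1.2. ∎

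Finally, take $\beta=0$, fix $\varepsilon>0$, and choose $\kappa=L^{2s}=(1+\varepsilon)R/V$. For large $R$, (6.6) and (1.6) show that $E_L\subset\{\|u\|_p^p>R,\ \|u\|_2\le K_*\}$. By (6.7),
$$\rho\big(\|u\|_p^p>R\big)\gtrsim R^{-1/2}\exp\Big(-h\big((1+\varepsilon)R/V\big)^{\frac d{2s}}\Big).$$
Since $\varepsilon$ is arbitrary, this matches the upper bound from Section 5.1 and proves Theorem 1.4. ∎
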